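\documentclass[10pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,a4wide,chngcntr,hyperref}

\counterwithin{equation}{subsubsection}
\newcounter{theo}[subsubsection]
\renewcommand{\thetheo}{\thesubsubsection.\arabic{theo}}
\newenvironment{paragr}[1][]{\par\medskip\refstepcounter{subsubsection}%
  \noindent\textbf{\thesubsubsection. #1}}{\par}
\newenvironment{stat}[1]{\par\medskip\refstepcounter{theo}%
  \noindent\textbf{#1 \thetheo}. --- \itshape}{\par\medskip}
\newenvironment{remark}{\par\medskip\refstepcounter{theo}%
  \noindent\textbf{Remark \thetheo}. --- }{\par\medskip}
\newenvironment{proof}{\par\noindent\textbf{Proof.} --- }{\hfill$\square$\par\medskip}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
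\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Pb}{{\bar P}}
\newcommand{\bs}{\backslash}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A weighted relative character, by constant terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p\geq 1$. Chaudouard has shown that the relatively cuspidal part of the
symmetric space $GL(2p+1)/GL(p+1)\times GL(p)$ contributes a weighted relative
character to the Guo--Jacquet trace formula. We give a short proof of this
theorem. The period of the automorphic kernel is recognized as an Eisenstein
series from its constant terms, and all the periods that occur are computed by
one unfolding formula. The argument needs no spectral expansion of the kernel,
no bounds for Eisenstein series along the unitary axis and no relative
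truncation operator. It gives the truncated distribution exactly.
\end{abstract}

{\renewcommand{\abstractname}{R\'esum\'e}
\begin{abstract}
Nous donnons une preuve courte du th\'eor\`eme de Chaudouard qui identifie \`a
un caract\`ere relatif pond\'er\'e la contribution relativement cuspidale de
$GL(2p+1)/GL(p+1)\times GL(p)$ \`a la formule des traces de Guo--Jacquet. Elle
repose sur un calcul de termes constants et sur une seule formule de d\'epliage.
\end{abstract}}

\tableofcontents

\section{Introduction}

\subsection{The automorphic spectrum of a symmetric space}

\begin{paragr}
Jacquet \cite{Jac} asked for the spectral decomposition of the automorphic
functions attached to a symmetric space. We consider the following case. Let $F$
be a number field with ring of adeles $\A$, let $p\geq1$ and $n=2p+1$. Let
$G=GL(n)$, with centre $Z$, and let $H=GL(p+1)\times GL(p)$ be the centralizer of
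$\theta=\diag(I_{p+1},-I_p)$. We write $[X]=X(F)\bs X(\A)$ for any $F$-group $X$,
and $[X]_G=Z(\A)X(F)\bs X(\A)$ for $X=G$ or $H$. The functions to be decomposed
are
\[
x\mapsto\int_{[H]}K_f(x,y)\,dy,\qquad
K_f(x,y)=\sum_{\gamma\in G(F)}f(x^{-1}\gamma y),
\]
where $f$ runs over the Schwartz space $\Sc(G(\A))$. By a result of Friedberg and
Jacquet \cite{FJ}, they have no cuspidal component. Chaudouard \cite{Cha}
determined the components that come from the following cuspidal data.
\end{paragr}

\begin{paragr}[The relatively cuspidal part.] ---
Let $P$ be the upper triangular parabolic subgroup with Levi factor
$M=GL(1)\times GL(2p)$. Let $\sigma$ be a cuspidal automorphic representation of
$GL(2p,\A)$ with trivial central character. Put $\pi=1\otimes\sigma$, and let
$\chi$ be the cuspidal datum of $G$ defined by $(M,\pi)$. We denote by
$K_{\chi,f}$ the $\chi$-component of $K_f$, by $I_P$ the representation induced
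from $\pi$, by $\Bc_P$ an orthonormal basis of $I_P$ as in \S\ref{S:forms}, and by
$E(\varphi,s)$ the Eisenstein series. Integration over a closed $H$-orbit in
$P\bs G$ gives a linear form $J_P$ on $I_P$, the intertwining period
\eqref{eq:J}.

\begin{stat}{Theorem}\label{thm:A}
\textup{(\cite[Theorem 2.5.1.1]{Cha})} For all $f\in\Sc(G(\A))$ and $x\in G(\A)$,
\[
\int_{[H]}K_{\chi,f}(x,y)\,dy
=\sum_{\varphi\in\Bc_P}E(x,I_P(f)\varphi,0)\,\overline{J_P(\varphi)} .
\]
\end{stat}
\end{paragr}

\subsection{The contribution to the Guo--Jacquet trace formula}

\begin{paragr}[The distribution $J_\chi$.] ---
Let $P_0$ be the upper triangular Borel subgroup. For a standard parabolic
subgroup $R=M_RN_R$ we use Arthur's notation $\mathfrak a_R^G$, $H_R$,
$\hat\tau_R$, see \cite{Art05}. Let $K_{R,\chi,f}$ be the kernel of $f$ on the
$\chi$-component of $L^2(M_R(F)N_R(\A)\bs G(\A))$, and put
\[
C_R=\{\gamma\in R(F)\bs G(F)\mid\gamma\theta\gamma^{-1}\in R(F)\}.
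\]
For $T=(T_1,\dots,T_n)\in\mathfrak a_{P_0}=\R^n$ sufficiently positive,
Chaudouard and Li \cite{CL} define the modified kernel
\begin{equation}\label{eq:KT}
K^T_{\chi,f}(x,y)=\sum_{R\supset P_0}(-1)^{\dim\mathfrak a_R^G}
\sum_{\gamma\in C_R}\hat\tau_R(H_R(\gamma x)-T)
\sum_{\gamma'\in C_R}K_{R,\chi,f}(\gamma x,\gamma'y).
\end{equation}
In \cite[\S1.2.2]{Cha} the elements of $C_R$ are written $w\delta$, where
$w^{-1}Rw$ runs over the conjugates of $R$ containing $P_0\cap H$ and
$\delta\in(w^{-1}Rw\cap H)(F)\bs H(F)$. The two descriptions agree, because each
$H(F)$-orbit of $\theta$-stable flags contains exactly one flag fixed by
$P_0\cap H$. The integral
\[
J^T_\chi(f)=\int_{[H]_G}\int_{[H]}K^T_{\chi,f}(x,y)\,dy\,dx
\]
is an exponential polynomial in $T$. Its constant term $J_\chi(f)$ is the
contribution of $\chi$ to the Guo--Jacquet trace formula.
\end{paragr}

\begin{paragr}[The main theorem.] ---
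Let $\MM(s)$ be the intertwining operator from $P$ to the opposite parabolic
subgroup $\Pb$, and put $\Mc_{P,\pi}=-\MM(0)^{-1}\MM'(0)$. The weighted relative
character of \cite{Cha} is
\[
J_{P,\pi}(f)=\sum_{\varphi\in\Bc_P}
J_P(\Mc_{P,\pi}I_P(f)\varphi)\,\overline{J_P(\varphi)} .
\]

\begin{stat}{Theorem}\label{thm:B}
For all $f\in\Sc(G(\A))$ and all sufficiently positive $T$,
\[
J^T_\chi(f)=J_{P,\pi}(f)+\frac{2p+1}{2p}\,(T_1-T_n)
\sum_{\varphi\in\Bc_P}J_P(I_P(f)\varphi)\,\overline{J_P(\varphi)} .
\]
In particular $J_\chi(f)=J_{P,\pi}(f)$.
\end{stat}

The last equality is the main result of \cite{Cha} (Theorem 2.4.3.1 there). The
purpose of this note is to give a simpler proof of it, and of
Theorem~\ref{thm:A}.

\begin{remark}
Our proof is symmetric in $P$ and $\Pb$. So both theorems also hold for the
parabolic subgroup of type $(2p,1)$, which is how the introduction of \cite{Cha}
states them. The hypothesis on the central character of $\sigma$ is harmless. If
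this character is non-trivial on the ideles of norm one, every integral over
$y\in[H]$ above vanishes. Otherwise a twist of $\sigma$ defines the same $\chi$
and has trivial central character.
\end{remark}
\end{paragr}

\begin{paragr}[The two proofs.] ---
The proof in \cite{Cha} has three steps. First, Eisenstein series are truncated
by the relative operator $\Lambda^T_\theta$ of \cite{CL}, and their periods are
split into five integrals. One of these converges by an explicit Iwasawa
decomposition on the open orbit. Next, Theorem~\ref{thm:A} is obtained by
expanding $K_{\chi,f}$ spectrally, truncating, and letting $T$ tend to infinity
in the spectral integral. This step rests on Lapid's bounds \cite{Lap06,Lap13}
for Eisenstein series and intertwining operators near the whole unitary axis.
Finally, an asymptotic theorem of \cite{CL} compares $J^T_\chi(f)$ with the
period of the truncated kernel.

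We use none of these tools, and we take from \cite{CL} only the definition of
$J_\chi$. The constant terms of $\int_{[H]}K_{\chi,f}(\cdot,y)\,dy$ are periods of
pseudo-Eisenstein series, which can be unfolded. They turn out to be the constant
terms of a single Eisenstein series at $s=0$, and Theorem~\ref{thm:A} follows. The
same unfolding shows that the integral of \eqref{eq:KT} over $y$ is Arthur's
truncation of this Eisenstein series, up to a sum over the open orbit. An
elementary inequality between heights shows that this sum is integrable, and its
integral is then zero by cuspidality.
\end{paragr}

\begin{paragr}[Earlier work.] ---
The decomposition into three orbits, and the reasons why two of them contribute
nothing, come from \cite[Section 5]{FJ} and \cite[Section 2.3]{Cha}. We also
follow \cite{Cha} in reading the functional equation of $J_P$ from the holomorphy
of a truncated period at $s=0$. Studying periods through pseudo-Eisenstein series
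is an established method, see for instance \cite{JLR,LO,BPC,LX}. The principle
that a function is determined by its constant terms and its cuspidal projection
is due to Langlands, see \cite[I.3.7]{MW}. Lemma~\ref{lem:height} is a variant of
a familiar argument of reduction theory.
\end{paragr}

\subsection{Plan of the article}

\begin{paragr}
Section~\ref{sec:not} fixes notation and states the standard results that we use.
The unfolding formula is proved in Section~\ref{sec:unf} and applied to truncated
Eisenstein series in Section~\ref{sec:eis}. Theorem~\ref{thm:A} is proved in
Section~\ref{sec:A}, and Theorem~\ref{thm:B} in Section~\ref{sec:B}.
\end{paragr}

\section{Computation of the spectral contribution}

\subsection{Notation and standard results}\label{sec:not}

\begin{paragr}
Let $K$ be the standard maximal compact subgroup of $G(\A)$; it contains $\theta$.
Let $Z_M$ be the centre of $M$. From now on $R$ denotes $P$ or $\Pb$ unless we say
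otherwise, and
\[
Y_R=Z(\A)M(F)N_R(\A)\bs G(\A).
\]
The automorphism $\iota(g)={}^tg^{-1}$ preserves $H$, $K$, $M$ and $\theta$, and
exchanges $P$ and $\Pb$.

Measures are normalized as in \cite{Cha}. The group $\A^\times$ has the measure
for which the idele classes of norm one have volume $1$ and the quotient measure
is $d\log|a|$. This fixes measures on $Z(\A)\simeq\A^\times$ and
$Z_M(\A)\simeq\A^\times\times\A^\times$. For $U$ unipotent, $[U]$ has volume $1$.
The Haar measures on $G(\A)$ and $H(\A)$ may be arbitrary.
\end{paragr}

\begin{paragr}[Heights.] ---
On $F_v^k$ let $\|\cdot\|_v$ be the sup norm, the Euclidean norm or the square of
the Hermitian norm, according as $v$ is finite, real or complex. We use the same
symbol for the operator norm. For a vector $\xi\in GL(k,\A)F^k$ and for
$m\in GL(k,\A)$, put
\[
\|\xi\|=\prod_v\|\xi_v\|_v,\qquad
\|m\|=|\det m|^{-1/k}\prod_v\|m_v\|_v\geq1 .
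\]
Both are invariant under the standard maximal compact subgroup, and the second is
a height on $PGL(k,\A)$. The product formula gives $\|\xi\|\geq1$ for
$0\neq\xi\in F^k$.

For $g=u\diag(a,m)k$ with $u\in N_P(\A)$, $a\in\A^\times$, $m\in GL(2p,\A)$ and
$k\in K$, set
\[
t_P(g)=\log|a|-\tfrac1{2p}\log|\det m|,\qquad
\nu_P(g)=\inf_{\delta\in GL(2p,F)}\|\delta m\| .
\]
Set $t_\Pb=t_P\circ\iota$ and $\nu_\Pb=\nu_P\circ\iota$. The modulus character of
$R(\A)$ is $e^{2pt_R}$. The functions
\[
\|g\|_R=e^{|t_R(g)|}\nu_R(g),\qquad \|g\|_G=\inf_{\delta\in G(F)}\|\delta g\|
\]
are, up to polynomial equivalence, the usual heights on $Y_R$ and $[G]_G$. For a
large enough constant $c$ we have
\begin{equation}\label{eq:heights}
\|g\|_G\ll\|g\|_R^c,\qquad
\sum_{\gamma\in R(F)\bs G(F)}e^{nt_R(\gamma g)}\ll\|g\|_G^c,\qquad
\int_{[H]_G}\|h\|_G^{-c}\,dh<\infty .
\end{equation}
The first bound holds because $[N_R]$ is compact. The second is the moderate
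growth of an Eisenstein series in its domain of convergence, since $n>2p$
\cite[II.1.5]{MW}. For the third, see \cite[Proposition A.1.1]{BP}.
\end{paragr}

\begin{paragr}[Induced representations.] --- \label{S:forms}
Let $\Ac_R$ be the space of smooth automorphic forms $\varphi$ on $Y_R$ such that
$m\mapsto e^{-pt_R(m)}\varphi(mg)$ lies in $\pi$ for every $g$. It carries its
usual topology, the Petersson inner product, and the representation $I_R$ by
right translation. Cusp forms decrease rapidly: for every $r$, the function
$\varphi\mapsto\sup e^{-pt_R}\nu_R^r|\varphi|$ is a continuous seminorm on
$\Ac_R$. In particular
\begin{equation}\label{eq:decay}
|\varphi|\ll e^{pt_R}\nu_R^{-r}.
\end{equation}

Let $\Bc_R$ be a union of orthonormal bases of the $K$-isotypic subspaces of
$\Ac_R$. By \cite[Proposition 2.8.4.1]{BCZ}, for $f\in\Sc(G(\A))$ and continuous
seminorms $q,q'$ on $\Ac_R$,
\begin{equation}\label{eq:sum}
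\sum_{\varphi\in\Bc_R}q(I_R(f)\varphi)\,q'(\varphi)<\infty .
\end{equation}

We need one result on periods of cusp forms, \cite[Proposition 2.1]{FJ}. Let
$L=GL(p+1)\times GL(p-1)\subset GL(2p)$, and let $L^1$ be the subgroup of $L(\A)$
on which $|\det|=1$. For every cusp form $\phi$ on $GL(2p)$ with trivial central
character and every $s\in\R$,
\begin{equation}\label{eq:FJ}
\int_{L(F)\bs L^1}\phi(\diag(g_1,g_2))\,|\det g_2|^s\,dg_1dg_2=0 .
\end{equation}
For $p=1$ this is the orthogonality of cusp forms to constants.
\end{paragr}

\begin{paragr}[Eisenstein series.] --- \label{S:eis}
We recall some facts from \cite[Chapters II and IV]{MW}; for smooth vectors see
\cite{Lap08}. For $\varphi\in\Ac_P$ and $\Re s$ large,
\[
E(g,\varphi,s)=\sum_{\gamma\in P(F)\bs G(F)}e^{st_P(\gamma g)}\varphi(\gamma g).
\]
This continues meromorphically in $s$, with values in the functions of uniform
moderate growth on $[G]_G$. It is holomorphic at $s=0$, continuous in $\varphi$,
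and orthogonal to rapidly decreasing cuspidal functions. Its constant terms along
$P$ and $\Pb$ are
\[
e^{st_P}\varphi\qquad\text{and}\qquad e^{-st_\Pb}\MM(s)\varphi ,
\]
and those along proper parabolic subgroups not conjugate to $P$ or $\Pb$ vanish.
The continuous operator $\MM(s):\Ac_P\to\Ac_\Pb$ is meromorphic in $s$ and
holomorphic at $0$, and $\MM(0)$ is a unitary isomorphism from $I_P$ to $I_\Pb$.
We choose $\Bc_\Pb=\MM(0)\Bc_P$.

The standard conjugate of $\Pb$ is the subgroup $Q=w_0\Pb w_0^{-1}$ of type
$(2p,1)$, where $w_0$ is a cyclic permutation matrix. We use left translation by
$w_0$ to replace $Q$ by $\Pb$ in all constant terms, kernels and sums. In the
notation of \cite{Cha} we have $\lambda=s\alpha$, $\theta_P(\lambda)=s$ and
$\MM(s)\varphi(g)=M(w_0,\lambda)\varphi(w_0g)$. So our $\Mc_{P,\pi}$ is the
operator defined there.
\end{paragr}

\begin{paragr}[Truncation.] --- \label{S:trunc}
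Fix a sufficiently positive $T$, and consider the positive numbers
\[
T_P=T_1-\tfrac1{2p}(T_2+\dots+T_n),\qquad
T_\Pb=\tfrac1{2p}(T_1+\dots+T_{n-1})-T_n .
\]
Their sum is $\frac{2p+1}{2p}(T_1-T_n)$. Let $\one_R$ be the characteristic
function of $\{t_R>T_R\}$. Then $\one_P(g)=\hat\tau_P(H_P(g)-T)$ and
$\one_\Pb(g)=\hat\tau_Q(H_Q(w_0g)-T)$.

Arthur's operator $\Lambda^T$ maps functions of uniform moderate growth on
$[G]_G$ continuously to rapidly decreasing functions \cite[Lemma 1.4]{Art80}. If
the constant terms of $\phi$ along proper standard parabolic subgroups other than
$P$ and $Q$ vanish, it is given by the finite sum
\begin{equation}\label{eq:Lambda}
\Lambda^T\phi(g)=\phi(g)-\sum_{R\in\{P,\Pb\}}\ \sum_{\gamma\in R(F)\bs G(F)}
(\one_R\,\phi_R)(\gamma g),
\end{equation}
where $\phi_R$ is the constant term along $R$.
\end{paragr}

\subsection{Unfolding and intertwining periods}\label{sec:unf}

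\begin{paragr}[Three orbits.] ---
Let $(e_i)$ be the standard basis of $F^n$, and let $V^\pm$ be the eigenspaces of
$\theta$. The map $\gamma\mapsto\gamma^{-1}Fe_1$ identifies $P(F)\bs G(F)$ with
the set of lines in $F^n$. The group $H(F)$ has three orbits: the set $O_P^+$ of
lines in $V^+$, which contains the trivial coset, the set $O_P^-$ of lines in
$V^-$, and the set $O_P^\circ$ of all other lines. Let $O_\Pb^+$, $O_\Pb^-$,
$O_\Pb^\circ$ be their images under $\iota$. In both cases $C_R=O_R^+\cup O_R^-$.

On the open orbit, $t_R$ can be large only where cusp forms on $M$ are small.

\begin{stat}{Lemma}\label{lem:height}
For $\gamma\in O_R^\circ$ and $h\in H(\A)$ we have
$e^{t_R(\gamma h)}\leq\nu_R(\gamma h)$.
\end{stat}

\begin{proof}
Applying $\iota$, we may assume $R=P$. Write $g=\gamma h=u\diag(a,m)k$. Put
$\xi=\gamma\theta\gamma^{-1}e_1$, and let $\xi'\in F^{2p}$ consist of the last
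$2p$ coordinates of $\xi$. Since $\gamma\notin C_P$, we have $\xi'\neq0$. The last
$2p$ coordinates of $kg^{-1}\xi$ form the vector $m^{-1}\xi'$. Moreover
$g^{-1}\xi=\theta g^{-1}e_1$, because $\theta$ commutes with $h$. As
$\theta\in K$, we get
\[
\|m^{-1}\xi'\|\leq\|g^{-1}\xi\|=\|g^{-1}e_1\|=|a|^{-1}.
\]
Hence, for every $\delta\in GL(2p,F)$,
\[
1\leq\|\delta\xi'\|\leq\|\delta m\|\,|\det m|^{1/2p}\,\|m^{-1}\xi'\|
\leq\|\delta m\|\,e^{-t_P(g)}.
\]
Take the infimum over $\delta$.
\end{proof}
\end{paragr}

\begin{paragr}[Intertwining periods.] ---
A superscript $H$ denotes intersection with $H$. The torus $Z_M$ lies in $H$, and
it acts on $N_R^H\simeq\mathbb G_a^p$ with modulus $e^{pt_R}$. So, for a function
$\varphi$ on $Y_R$ with $\varphi(zg)=e^{pt_R(z)}\varphi(g)$ for $z\in Z_M(\A)$, it
makes sense to put
\begin{equation}\label{eq:J}
J_R(\varphi)=\int_{Z_M(\A)M^H(F)N_R^H(\A)\bs H(\A)}\varphi(h)\,dh
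\end{equation}
whenever the integral converges. Such functions are obtained from functions
$\Phi$ on $Y_R$ by the averaging
\[
\Phi^\flat(g)=\int_{Z(\A)\bs[Z_M]}e^{-pt_R(z)}\Phi(zg)\,dz .
\]
We call $\Phi$ \emph{$M$-cuspidal} if, for every $g$, the function
$m\mapsto\Phi(\diag(1,m)g)$ agrees on $\{|\det m|=1\}$ with a cusp form on
$GL(2p)$ with trivial central character. For example, let $\varphi\in\Ac_R$ and
let $b$ be a measurable function on $\R$. Then $b(t_R)\varphi$ is $M$-cuspidal,
and if $b$ is integrable,
\begin{equation}\label{eq:flat}
(b(t_R)\varphi)^\flat=\Bigl(\int_\R b(t)\,dt\Bigr)\varphi .
\end{equation}
\end{paragr}

\begin{paragr}[The unfolding formula.] ---
Put $r_0=n+2c^2$, with $c$ as in \eqref{eq:heights}.

\begin{stat}{Proposition}\label{prop:unf}
Let $O$ be one of $O_R^+$, $O_R^-$, $O_R^\circ$. Let $\Phi$ be a measurable
function on $Y_R$ such that $|\Phi(\gamma h)|\leq A\|\gamma h\|_R^{-r_0}$ for all
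$\gamma\in O$ and $h\in H(\A)$. Put
\[
\Pc_O(\Phi)=\int_{[H]_G}\sum_{\gamma\in O}\Phi(\gamma h)\,dh .
\]
\begin{enumerate}
\item This expression converges absolutely, and $|\Pc_O(\Phi)|\ll A$.
\item If $O=O_R^+$, then $\Pc_O(\Phi)=J_R(\Phi^\flat)$.
\item If $O\neq O_R^+$ and $\Phi$ is $M$-cuspidal, then $\Pc_O(\Phi)=0$.
\end{enumerate}
\end{stat}

\begin{proof}
1. We have $\|\gamma h\|_R^{-n}\leq e^{nt_R(\gamma h)}$, and
$\|\gamma h\|_R^{-2c^2}\ll\|h\|_G^{-2c}$ by \eqref{eq:heights}. The two other
bounds of \eqref{eq:heights} show that the sum over $\gamma$ is
$\ll A\|h\|_G^{-c}$ and that this is integrable. We may therefore unfold: if
$\gamma\in O$ and $S=H\cap\gamma^{-1}R\gamma$, then
\begin{equation}\label{eq:unfold}
\Pc_O(\Phi)=\int_{Z(\A)S(F)\bs H(\A)}\Phi(\gamma h)\,dh .
\end{equation}

2. Take $\gamma=1$, so that $S=M^HN_R^H$. Integrating in \eqref{eq:unfold} first
over $[N_R^H]$ and $Z(\A)\bs[Z_M]$ gives $J_R(\Phi^\flat)$.

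3. Applying $\iota$, we may assume $R=P$. Suppose first that $O=O_P^-$. Let
$\gamma$ be the permutation matrix that sends $e_{p+2}$ to $e_1$ and preserves
the order of the other basis vectors. Then $S$ is a parabolic subgroup of $H$.
The conjugate $\gamma S\gamma^{-1}$ has Levi factor $GL(1)\times L$, and its
unipotent radical lies in $N_P$. By the Iwasawa decomposition, \eqref{eq:unfold}
is a constant multiple of
\[
\int_{K\cap H(\A)}\int_{[L]}\Phi(\diag(1,g_1,g_2)\gamma k)\,
|\det g_2|\,dg_1dg_2\,dk .
\]
Integrate first over $L(F)\bs L^1$. The result is zero by \eqref{eq:FJ}.

Suppose now that $O=O_P^\circ$. Let $\ell=\gamma^{-1}Fe_1=F(v^++v^-)$, with
$0\neq v^\pm\in V^\pm$. The group $S$ preserves the plane
$V_0=\ell+\theta\ell=Fv^+\oplus Fv^-$. The elements of $H$ that act trivially on
$V_0$ and on $F^n/V_0$ form a normal unipotent subgroup $U$ of $S$, with
\[
U\simeq\Hom(V^+/Fv^+,Fv^+)\oplus\Hom(V^-/Fv^-,Fv^-).
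\]
Both $Fv^+$ and $Fv^-$ map isomorphically onto $V_0/\ell$. So the action of $U$ on
$F^n/\ell$ identifies it with $\Hom(F^n/V_0,V_0/\ell)$. This is the unipotent
radical of a proper parabolic subgroup of $GL(F^n/\ell)\simeq GL(2p)$. Since $U$
acts trivially on $\ell$, and $\Phi$ is $M$-cuspidal and $N_P(\A)$-invariant, we
get $\int_{[U]}\Phi(\gamma uh)\,du=0$ for all $h$. Hence \eqref{eq:unfold}
vanishes.
\end{proof}

Let $\varphi\in\Ac_R$, and let $b$ be the characteristic function of $[0,1]$.
Apply assertions 1 and 2 to $b(t_R)|\varphi|$, using \eqref{eq:decay}. We find
that $J_R(\varphi)$ converges absolutely and that $J_R$ is a continuous linear
form on $\Ac_R$.
\end{paragr}

\subsection{Periods of truncated Eisenstein series}\label{sec:eis}

\begin{paragr}
The next statement is the analogue, for Arthur's operator, of the formulas
obtained for $\Lambda^T_\theta$ in \cite[\S\S2.3.4 and 2.3.6]{Cha}.

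\begin{stat}{Proposition}\label{prop:eis}
For every $\varphi\in\Ac_P$,
\begin{gather}
J_\Pb(\MM(0)\varphi)=J_P(\varphi),\label{eq:FE}\\
\int_{[H]_G}\Lambda^TE(h,\varphi,0)\,dh
=J_P(\Mc_{P,\pi}\varphi)+(T_P+T_\Pb)\,J_P(\varphi).\label{eq:period0}
\end{gather}
\end{stat}

\begin{proof}
For $\Re s$ large, \eqref{eq:Lambda} gives
\[
\Lambda^TE(g,\varphi,s)=\sum_{\gamma\in P(F)\bs G(F)}\Phi_s(\gamma g)
-\sum_{\gamma\in\Pb(F)\bs G(F)}\Psi_s(\gamma g),
\]
where $\Phi_s=(1-\one_P)e^{st_P}\varphi$ and
$\Psi_s=\one_\Pb e^{-st_\Pb}\MM(s)\varphi$. These functions are $M$-cuspidal. By
\eqref{eq:decay}, they satisfy the bound of Proposition~\ref{prop:unf} as soon as
$\Re s\geq r_0+p$. That proposition and \eqref{eq:flat} yield
\[
s\int_{[H]_G}\Lambda^TE(h,\varphi,s)\,dh
=e^{sT_P}J_P(\varphi)-e^{-sT_\Pb}J_\Pb(\MM(s)\varphi).
\]
By \S\S\ref{S:eis}--\ref{S:trunc} and \eqref{eq:heights}, both sides are
meromorphic in $s$ and the integral is holomorphic at $0$. Setting $s=0$ gives
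\eqref{eq:FE}. The derivative at $s=0$ gives \eqref{eq:period0}, since
\eqref{eq:FE} implies $-J_\Pb(\MM'(0)\varphi)=J_P(\Mc_{P,\pi}\varphi)$.
\end{proof}
\end{paragr}

\subsection{The period of the kernel}\label{sec:A}

\begin{paragr}[The kernels.] ---
Fix $f\in\Sc(G(\A))$. In this paragraph only, $R$ may also be $G$ or any standard
parabolic subgroup. Put
\[
\kappa_R(x,y)=\int_{[Z]}K_{R,\chi,f}(x,zy)\,dz .
\]
We use four standard properties of these kernels, see
\cite[Sections 2.9 and 2.10]{BCZ}. The bounds below also hold with absolute values
under the integral over $[Z]$.
\begin{itemize}
\item[(a)] The kernel $K_{R,\chi,f}$ vanishes unless $R$ is $G$ or is conjugate to
$P$ or $\Pb$. The function $\kappa_G(\cdot,y)$ is orthogonal to rapidly decreasing
cuspidal functions on $[G]_G$. Both facts follow from the definition of the
$\chi$-component.
\item[(b)] For every $r$ there is an $r'$, independent of $f$, such that
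$|\kappa_G(x,y)|\ll\|x\|_G^{r'}\|y\|_G^{-r}$ \cite[Lemma 2.10.1.1]{BCZ}. Replacing
$f$ by its derivatives gives the same bound for the derivatives in $x$.
\item[(c)] We have
\[
\int_{[N_R]}\kappa_G(ux,y)\,du=\sum_{\gamma\in R(F)\bs G(F)}\kappa_R(x,\gamma y).
\]
For the full kernels this is immediate from their definition. It passes to
$\chi$-components because the formation of pseudo-Eisenstein series respects the
decomposition by cuspidal data.
\item[(d)] Let $R=P$ or $\Pb$, and fix $x$. The function $\kappa_R(x,\cdot)$ on
$Y_R$ is $M$-cuspidal and is $O(\|\cdot\|_R^{-r})$ for every $r$. Moreover
\[
\kappa_R(x,\cdot)^\flat=\sum_{\varphi\in\Bc_R}(I_R(f)\varphi)(x)\,\overline\varphi .
\]
Indeed, for $k\in K$, the function $m\mapsto e^{-2pt_R(m)}K_{R,\chi,f}(x,mk)$ is
the $\pi$-component of the automorphic kernel on $M$, evaluated at $(1,m)$, of the
Schwartz function $m\mapsto\int_{N_R(\A)}f(x^{-1}muk)\,du$. This gives the
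cuspidality and the decay. It also shows that the complex conjugate of
$\kappa_R(x,\cdot)^\flat$ lies in $\Ac_R$. The displayed formula is the expansion
of this vector in the basis $\Bc_R$, because
$\int_{Y_R}\kappa_R(x,y)\varphi(y)\,dy=(I_R(f)\varphi)(x)$.
\end{itemize}
\end{paragr}

\begin{paragr}[Constant terms.] ---
By \eqref{eq:sum} and the continuity of $J_R$, the series
\[
\psi_R=\sum_{\varphi\in\Bc_R}\overline{J_R(\varphi)}\,I_R(f)\varphi
\]
converges absolutely in $\Ac_R$. The functional equation \eqref{eq:FE} and our
choice of $\Bc_\Pb$ give
\begin{equation}\label{eq:psi}
\psi_\Pb=\MM(0)\psi_P .
\end{equation}

\begin{stat}{Lemma}\label{lem:cst}
Let $\Gamma$ be either $C_R$ or $R(F)\bs G(F)$. For every $x\in G(\A)$,
\[
\int_{[H]_G}\sum_{\gamma\in\Gamma}\kappa_R(x,\gamma y)\,dy=\psi_R(x).
\]
\end{stat}

\begin{proof}
In both cases $\Gamma$ is a union of $H(F)$-orbits that contains $O_R^+$. By (d)
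and Proposition~\ref{prop:unf}, the left side is $J_R(\kappa_R(x,\cdot)^\flat)$.
By \eqref{eq:sum} we may apply $J_R$ term by term to the series in (d).
\end{proof}
\end{paragr}

\begin{paragr}[Proof of Theorem~\ref{thm:A}.] ---
Put
\[
\Theta(x)=\int_{[H]}K_{\chi,f}(x,y)\,dy=\int_{[H]_G}\kappa_G(x,y)\,dy .
\]
By (b) and \eqref{eq:heights}, this is a function of uniform moderate growth on
$[G]_G$. By (a), (c) and Lemma~\ref{lem:cst}, its constant terms along $P$ and
$\Pb$ are $\psi_P$ and $\psi_\Pb$. Those along proper parabolic subgroups not
conjugate to $P$ or $\Pb$ vanish. By \eqref{eq:psi}, the Eisenstein series
$E(\psi_P,0)$ has the same constant terms.

The difference $D=\Theta-E(\psi_P,0)$ is therefore cuspidal. Hence $D=\Lambda^TD$
is rapidly decreasing. Now $\Theta$ is orthogonal to $D$ by (a) and (b), and
$E(\psi_P,0)$ is orthogonal to $D$ by \S\ref{S:eis}. So $D$ is orthogonal to
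itself, and
\begin{equation}\label{eq:Theta}
\Theta=E(\psi_P,0).
\end{equation}
Since $E(x,\varphi,0)$ is continuous in $\varphi$, this is
Theorem~\ref{thm:A}.\hfill$\square$

\begin{remark}
We also recover the non-vanishing criterion of \cite[Theorem 2.5.1.1]{Cha}. The
function $\Theta$ is zero if and only if its constant term $\psi_P$ is zero. The
inner product of $\varphi\in\Ac_P$ with $\psi_P$ is $J_P(I_P(f^*)\varphi)$, where
$f^*(g)=\overline{f(g^{-1})}$. So $\Theta\neq0$ for some $f$ if and only if
$J_P\neq0$. By \cite[Proposition 5.1]{FJ}, this holds if and only if
$L(s,\sigma,\Lambda^2)$ has a pole at $s=1$.
\end{remark}
\end{paragr}

\subsection{Proof of Theorem~\ref{thm:B}}\label{sec:B}

\begin{paragr}
By (a), only $G$, $P$ and $Q$ contribute to \eqref{eq:KT}, and for fixed $x$ the
sum over $\gamma$ is finite. Integrate over $y$ and apply Lemma~\ref{lem:cst} with
$\Gamma=C_R$. Since $\psi_R$ is the constant term of $\Theta$ along $R$,
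comparison with \eqref{eq:Lambda} gives
\begin{align*}
\int_{[H]}K^T_{\chi,f}(x,y)\,dy
&=\Theta(x)-\sum_{R\in\{P,\Pb\}}\ \sum_{\gamma\in C_R}(\one_R\psi_R)(\gamma x)\\
&=\Lambda^T\Theta(x)+\sum_{R\in\{P,\Pb\}}\ \sum_{\gamma\in O_R^\circ}
(\one_R\psi_R)(\gamma x).
\end{align*}

Let $g=\gamma x$ with $\gamma\in O_R^\circ$ and $x\in H(\A)$, and suppose that
$\one_R(g)\neq0$. Lemma~\ref{lem:height} gives $1\leq e^{t_R(g)}\leq\nu_R(g)$, so
that $\|g\|_R\leq\nu_R(g)^2$. By \eqref{eq:decay} with $r=p+2r_0$,
\[
|\psi_R(g)|\ll\nu_R(g)^{-2r_0}\leq\|g\|_R^{-r_0}.
\]
Thus Proposition~\ref{prop:unf} applies to the $M$-cuspidal function
$\one_R\psi_R$ and the orbit $O_R^\circ$. The two sums over $O_R^\circ$ are
therefore integrable on $[H]_G$, with integral zero. By \eqref{eq:Theta} and
\eqref{eq:period0},
\[
J^T_\chi(f)=\int_{[H]_G}\Lambda^TE(x,\psi_P,0)\,dx
=J_P(\Mc_{P,\pi}\psi_P)+(T_P+T_\Pb)\,J_P(\psi_P).
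\]
Finally, $J_P$ and $\Mc_{P,\pi}$ are continuous, so we may substitute the series
that defines $\psi_P$. This gives the formula of Theorem~\ref{thm:B}. It is affine
in $T$, and its constant term is $J_{P,\pi}(f)$.\hfill$\square$
\end{paragr}

\end{document}
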